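\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Rips}{\operatorname{Rips}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\coind}{\operatorname{coind}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\vol}{\operatorname{vol}}
\def\RR{{\mathbb R}}
\def\FF{{\mathbb F}}
\def\RP{{\mathbb R}\mathrm P}
\def\cP{{\mathcal P}}
\def\cO{{\mathcal O}}
\def\eps{\varepsilon}
\def\f{\varphi}
\numberwithin{equation}{section}

\title{High-dimensional intrinsic persistence and cross-polytopes}
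\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $1$-dimensional Rips persistence of a compact geodesic space is governed by isometrically embedded circles. We prove that in high dimensions, and in arbitrary metric spaces, persistence is governed by cross-polytopes. Suppose that every cross-polytope in $X$ which survives from scale $r$ to scale $s$ has at most $k$ pairs of opposite vertices, and that $r$-balls have at most $\Delta$ points. Then the inclusion of Rips complexes from scale $r$ to scale $s$ factors through a complex of dimension $O(k\log^2(e\Delta/k))$. The factorization is equivariant, and in this form the bound is optimal up to an iterated logarithm. As consequences, we show that samples of a closed Riemannian $n$-manifold carry classes of lifespan $\eps$ below the injectivity radius up to dimension $\eps^{-(n-1)/2+o(1)}$ and no further, and that the equivariant index of Rips complexes of round spheres is, up to a polynomial factor and an arbitrarily small change of scale, the size of an optimal projective code.
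\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Persistent homology of a Rips filtration is commonly read as a measurement of holes. In dimension one this reading is a theorem. Virk \cite{V} proved that each critical value $c$ of the $1$-dimensional persistence of a compact geodesic space comes from an isometrically embedded circle of length $3c$, and he proposed to look for comparable geometric information in higher dimensions. There the picture is much less complete. Already the circle has Rips homology in arbitrarily high dimensions \cite{AA}. Some higher classes can be traced to closed geodesics \cite{V2}, and critical scales are related to critical configurations of the diameter \cite{MW}. These results do not say what a metric space has to contain in order to carry a long-lived class of large dimension.

There is one evident source of such classes. Take $m$ pairs of points such that the two points of each pair are at distance at least $s$, while all other distances are less than $r$. At every scale between $r$ and $s$, the Rips complex of these points is the boundary of a cross-polytope, a sphere of dimension $m-1$. We call the configuration an $(r,s)$-cross-polytope of order $m$. In this paper we prove a converse: up to a logarithmic factor in the dimension, no class can live from $r$ to $s$ unless such a configuration is present. Our main results are as follows.
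\begin{enumerate}
\item Theorems \ref{ThmFinite} and \ref{ThmGeneral}: in any metric space, the largest dimension in which a subset has a class living from $r$ to $s$ is the largest order of an $(r,s)$-cross-polytope, up to the square of the logarithm of a local packing number. For finite spaces there is no loss in the scales.
\item Corollary \ref{CorLoc}: the cross-polytope can be found among the vertices of any cycle representing the class.
\item Theorem \ref{ThmManifold}: for samples of a closed Riemannian $n$-manifold, at scales below the injectivity radius, the largest dimension of a class of lifespan $\eps$ is $\eps^{-(n-1)/2}$, up to a factor $\log^2(1/\eps)$.
\item Theorems \ref{ThmEuclid} and \ref{ThmSphere}: for Euclidean point sets and for round spheres, the corresponding problems are equivalent to the packing problem for lines, up to a factor polynomial in the dimension.
\item Corollary \ref{CorBox}: the box complex lower bound for the chromatic number of a graph on $N$ vertices exceeds the clique number by a factor of at most $O(\log^2N)$.
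\end{enumerate}

Here is the finite case in its simplest form.

\begin{Theorem}\label{ThmIntro}
Let $X$ be a metric space with $N$ points and let $0<r\le s$. Let $k\geq 1$ be the largest order of an $(r,s)$-cross-polytope in $X$. Then:
\begin{enumerate}
\item some subset of $X$ has a reduced homology class of dimension $k-1$ living from $r$ to $s$;
\item no subset of $X$ has such a class of dimension greater than $5000\,k\log^2(eN/k)$.
\end{enumerate}
\end{Theorem}

When $r=s$, the theorem concerns a single flag complex. In this case (1) is the induced matching bound for the regularity of an edge ideal \cite{Kat}, and a logarithmic upper bound for $k=1$ is due to Dao, Huneke and Schweig \cite{DHS}. Bounds for a single complex do not suffice for persistence. The complex at any one scale can contain huge cross-polytopes which disappear immediately afterwards, as happens in every Riemannian manifold of dimension at least two.

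For spheres, Adams, Bush and Frick \cite{ABF} bounded the equivariant topology of Rips thickenings from below by packings of projective space and from above by coverings. Adams, Bush and Virk \cite{ABV} used the upper bound to control the connectivity of Rips complexes. The two bounds differ by a factor exponential in the dimension. Theorem \ref{ThmSphere} shows that the packing bound is the correct one.

The closest work in method is that of Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{FHMNV}. They prove that triangulations of $\RP^n$ have $\exp(\Omega(\sqrt n))$ vertices, by bounding the dimensions of Morse cells through a trace estimate for a Hessian. We use the same strategy. The triangle-free case of Corollary \ref{CorBox} is theirs. Replacing simplices by probability measures of small average diameter goes back to Adams, M\'emoli, Moy and Wang \cite{AMMW}. What is new here is a continuous rounding of measures to simplices which needs only the absence of cross-polytopes, together with a Morse function matched to it.

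The paper is organized as follows. Section \ref{SectPre} fixes notation. In Section \ref{SectRound} we place a space of measures between two Rips complexes, and in Section \ref{SectMorse} we bound the Morse indices of a function on this space. The correspondence theorems are proved in Section \ref{SectCorr}. They are applied to manifolds in Section \ref{SectMan} and to spheres and graphs in Section \ref{SectSph}. Section \ref{SectEx} shows that the logarithms are needed, and Section \ref{SectFW} lists what remains open.

\section{Preliminaries}\label{SectPre}

Balls are open and logarithms are natural. A subset of a metric space $(X,d)$ is \textbf{$\eta$-separated} if its distinct points are at distance at least $\eta$. The \textbf{Rips complex} $\Rips(X,r)$ has as simplices the finite subsets of $X$ of diameter less than $r$. We identify its points with the probability measures supported on such subsets.

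\begin{Definition}\label{DefCross}
Let $0<r\le s$. Points $x,y\in X$ are \textbf{near} if $d(x,y)<r$, and \textbf{far} if $d(x,y)\ge s$. An \textbf{$(r,s)$-cross-polytope of order $m$} is a collection of $m$ far pairs such that any two points from different pairs are near. The supremum of the orders of $(r,s)$-cross-polytopes in $X$ is denoted by $\kappa(X;r,s)$.
\end{Definition}

\begin{Definition}
The \textbf{persistent dimension} $\pdim(X;r,s)$ is the supremum of those $j$ for which the map
$$\widetilde H_j(\Rips(Y,r),G)\to \widetilde H_j(\Rips(Y,s),G)$$
is nonzero for some finite $Y\subset X$ and some Abelian group $G$. If there is no such $j$, we set $\pdim(X;r,s)=-1$.
\end{Definition}

A cycle has finitely many vertices. Hence every reduced class of $\Rips(X,r)$ which survives to $\Rips(X,s)$ has dimension at most $\pdim(X;r,s)$. The $2m$ points of an $(r,s)$-cross-polytope span the same $(m-1)$-sphere at scales $r$ and $s$, so
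\begin{equation}\label{EqLower}
\pdim(X;r,s)\ge \kappa(X;r,s)-1 .
\end{equation}

\begin{Example}\label{ExLines}
Four equidistant points on an isometrically embedded circle of length $\ell$ form an $(r,s)$-cross-polytope of order $2$ whenever $\ell/4<r\le s\le \ell/2$.

Now let $S^n$ be the round sphere of diameter $\pi$. For $0<\delta<\pi/2$, let $A_n(\delta)$ be the largest number of lines through the origin of $\RR^{n+1}$ with pairwise angles greater than $\delta$. For $s=\pi$ the far pairs are the antipodal ones, and therefore $\kappa(S^n;\pi-\delta,\pi)=A_n(\delta)$.
\end{Example}

We will use two classical facts.

\begin{Theorem}[Motzkin--Straus \cite{MS}]\label{ThmMS}
Suppose a finite graph has no independent set of size $k+1$. Then two vertices drawn independently from any probability distribution are equal or adjacent with probability at least $1/k$.
\end{Theorem}

\begin{Lemma}\label{LemMorse}
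Let $F$ be a smooth proper function on a manifold $W$, bounded from below. Suppose that at each critical point in $\{F<c\}$ the Hessian has at most $q$ non-positive eigenvalues. Then each compact subset of $\{F<c\}$ lies in a set $\{F\le c'\}$, $c'<c$, which is homotopy equivalent to a finite CW complex of dimension at most $q$. If a finite group acts on $W$, preserves $F$, and acts freely on $\{F<c\}$, then the complex can be taken free and the equivalence equivariant.
\end{Lemma}

\begin{proof}
Choose a regular value $c'<c$ larger than the maximum of $F$ on the given set. A $C^2$-small perturbation, supported near the critical points in $\{F<c'\}$, makes $F$ a Morse function there. Each new critical point is close to an old one, so its Hessian is positive definite on a subspace of codimension at most $q$. Now apply \cite[Theorem 3.5]{Mil}. In the equivariant case, apply this argument to the quotient and lift the equivalence to the covering spaces.
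\end{proof}

\section{From measures to simplices}\label{SectRound}

In this section we enlarge $\Rips(X,r)$ to a set of measures defined by one quadratic inequality, and we map this set to $\Rips(X,s)$. This is the only place where cross-polytopes enter the argument.

Throughout Sections \ref{SectRound} and \ref{SectMorse}, $X$ is a finite metric space, $0<r\le s$, and $k,\Delta$ are integers such that
\begin{equation}\label{EqSetup}
\kappa(X;r,s)\le k,\qquad 1\le k\le\Delta,\qquad |B(x,r)|\le \Delta\quad\text{for all }x\in X .
\end{equation}
We also fix a finite group $\Gamma$, possibly trivial, acting on $X$ by isometries.

\begin{Definition}
Let $\rho$ be the path metric of the graph whose edges join near points. For $x,y$ in the same component of this graph put
$$K(x,y)=\max\{\rho(x,y)-1,\,0\}.$$
Let $\cP$ be the set of probability measures on $X$ which are supported in a single component. For $\nu\in\cP$ and $x$ in its component put
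$$K_\nu(x)=\sum_yK(x,y)\nu_y,\qquad Q(\nu)=\sum_{x,y}K(x,y)\nu_x\nu_y .$$
Finally let $\cO=\{\nu\in\cP\mid Q(\nu)<1/(4k)\}$.
\end{Definition}

The set $\cP$ is a disjoint union of simplices, one for each component. We have $K(x,y)=0$ if $x$ and $y$ are near, and $K(x,y)\ge1$ otherwise. Thus $\Rips(X,r)$ is the zero set of $Q$, and it is contained in $\cO$.

\begin{Propos}\end{Propos}
\begin{Proposition}\label{PropCover}
For each $\nu\in\cO$ there is a function $z\colon X\to[0,\infty)$ such that $z_x+z_y\ge1$ for every far pair $\{x,y\}$, and $\sum_x\nu_xz_x<1/2$.
\end{Proposition}

\begin{proof}
Suppose there is none. By linear programming duality there are weights $w_e\ge0$ on the far pairs $e$ with
$$\sum_{e\ni x}w_e\le\nu_x\quad\text{for all }x,\qquad \sum_ew_e\ge\frac12 .$$
Summing the first inequality over $x$ gives $2\sum_ew_e\le1$, so all these inequalities are equalities. Hence $2w$ is a probability distribution on far pairs. If we draw a pair from it and then one of its two points uniformly, the resulting point has law $\nu$.

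Call two far pairs \emph{linked} if some point of the first is not near some point of the second. Every far pair is linked to itself, and a set of pairwise unlinked far pairs is an $(r,s)$-cross-polytope. By Theorem \ref{ThmMS}, two independent pairs drawn from $2w$ are linked with probability at least $1/k$. On the other hand, this probability is at most the expected number of non-near pairs among the four cross pairs. That number equals
$$4\,(\nu\otimes\nu)\{(x,y)\mid x,y\text{ not near}\}\le 4Q(\nu)<1/k,$$
a contradiction.
\end{proof}

\begin{Proposition}\label{PropRound}
There is a continuous equivariant map $R\colon\cO\to\Rips(X,s)$ whose restriction to $\Rips(X,r)$ is equivariantly homotopic to the inclusion.
\end{Proposition}

\begin{proof}
The functions $z\geq 0$ with $z_x+z_y\ge1$ on all far pairs form a convex set. For fixed $z$, the condition $\sum_x\nu_xz_x<1/2$ is open in $\nu$. Using a partition of unity, we may therefore choose the function $z=z(\nu)$ of Proposition \ref{PropCover} to depend continuously on $\nu\in\cO$. Averaging over $\Gamma$ makes the choice equivariant. Define
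$$R(\nu)_x=\frac{\nu_x\max\{1-2z_x,0\}}{\sum_y\nu_y\max\{1-2z_y,0\}} .$$
The denominator is at least $1-2\sum_y\nu_yz_y>0$. On the support of $R(\nu)$ we have $z<1/2$, so this support contains no far pair. Hence $R(\nu)\in\Rips(X,s)$.

The support of $R(\nu)$ is contained in that of $\nu$. For $\nu\in\Rips(X,r)$, the segment from $\nu$ to $R(\nu)$ thus stays in one simplex. These segments give the homotopy.
\end{proof}

\section{The size of Morse cells}\label{SectMorse}

We now construct a function on $\cP$ with a sublevel set between $\Rips(X,r)$ and $\cO$. It is a multiple of $Q$ minus an entropy. The convexity of the entropy term will keep the Morse indices small.

Put
$$L=\log(e\Delta/k)\ge1,\qquad \beta=17kL .$$
The function $t\mapsto t\log(e\Delta/t)$ increases on $[1,\Delta]$, so
\begin{equation}\label{EqkL}
kL\ge\log(e\Delta).
\end{equation}

\begin{Definition}
For $u>0$ let $\f(u)=u\log(ku)-(u+1/k)\log(1+ku)$, and let $\f(0)=0$. Define continuous functions on $\cP$ by
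$$S(\nu)=-\sum_x\f(\nu_x),\qquad U(\nu)=\beta Q(\nu)-S(\nu).$$
\end{Definition}

Differentiation gives
\begin{equation}\label{EqPhi}
\f'(u)=\log\frac{ku}{1+ku}<0,\qquad \f''(u)=\frac1{u(1+ku)} .
\end{equation}
In particular $S\ge0$, and so $U\le0$ on $\Rips(X,r)$. The function $S$ is a version of the Shannon entropy which does not resolve atoms heavier than $1/k$. This is why $\Delta/k$ appears in our bound in place of $\Delta$.

Given $\nu\in\cP$, the $\nu$-average of $K_\nu$ is $Q(\nu)$. We can therefore choose a point $x_0$ with $K_\nu(x_0)\le Q(\nu)$. We call it a \textbf{center} of $\nu$, and for $x$ in its component we write $j_x=K(x_0,x)$. By \eqref{EqSetup},
\begin{equation}\label{EqGrowth}
|\{x\mid j_x=j\}|\le\Delta^{j+1}\qquad\text{for all }j\ge0 .
\end{equation}

\begin{Proposition}\label{PropSub}
If $U(\nu)<L$, then $\nu\in\cO$.
\end{Proposition}

\begin{proof}
We have $-\f(u)\le u\log(1+1/(ku))+u$. Choose a center of $\nu$. With sums taken over the support of $\nu$, Jensen's inequality and \eqref{EqGrowth} give
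\begin{align*}
\sum_x\nu_x\log\Big[\Big(1+\frac1{k\nu_x}\Big)(2\Delta)^{-j_x}\Big]
&\le\log\sum_x\Big(\nu_x+\frac1k\Big)(2\Delta)^{-j_x}\\
&\le\log\Big(1+\frac{2\Delta}k\Big).
\end{align*}
Since $\sum_x\nu_xj_x\le Q(\nu)$, it follows with the help of \eqref{EqkL} that
$$S(\nu)\le1+\log(3\Delta/k)+Q(\nu)\log(2\Delta)\le3L+kL\,Q(\nu).$$
Hence $U(\nu)\ge16kL\,Q(\nu)-3L$. If $U(\nu)<L$, then $Q(\nu)<1/(4k)$.
\end{proof}

Let $\cP^\circ$ be the union of the interiors of the simplices which make up $\cP$. The function $U$ is smooth on this manifold. A point $\nu\in\cP^\circ$ is critical if and only if there is a number $\lambda$ such that
\begin{equation}\label{EqCrit}
\f'(\nu_x)+2\beta K_\nu(x)=\lambda
\end{equation}
for all $x$ in the component of $\nu$.

\begin{Lemma}\label{LemHS}
If $\nu\in\cP^\circ\cap\cO$ is a critical point of $U$, then
$$\sum_{x,y}K(x,y)^2\nu_x\nu_y\le\frac1k .$$
\end{Lemma}

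\begin{proof}
Write $Q=Q(\nu)$. Averaging \eqref{EqCrit} against $\nu$ and using $\f'<0$, we get $\lambda\le2\beta Q$. By \eqref{EqPhi},
\begin{equation}\label{EqGibbs}
\frac{k\nu_x}{1+k\nu_x}\le e^{-2\beta(K_\nu(x)-Q)} .
\end{equation}
Choose a center $x_0$. As $K_\nu(x_0)\le Q<1/4$, the points $y$ with $j_y=0$ carry mass at least $3/4$. If $j_x=j\ge2$, then $K(x,y)\ge j-1$ for each such $y$. Thus
$$K_\nu(x)-Q\ge\frac{3(j-1)}4-\frac14\ge\frac j4 .$$
By \eqref{EqkL}, the right side of \eqref{EqGibbs} is then at most $(e\Delta)^{-8j}<1/2$, and so $\nu_x\le(2/k)(e\Delta)^{-8j}$. Together with \eqref{EqGrowth} this gives
$$\nu\{x\mid j_x=j\}\le\frac2k\,e^{-8j}\qquad\text{for }j\ge2 .$$

The triangle inequality for $\rho$ yields $K(x,y)\le j_x+j_y+1$. If $j_x,j_y\le1$, then $K(x,y)^2\le3K(x,y)$. We group the remaining pairs according to $j=\max\{j_x,j_y\}$ and obtain
$$\sum_{x,y}K(x,y)^2\nu_x\nu_y\le3Q+\frac4k\sum_{j\ge2}(2j+1)^2e^{-8j}\le\frac3{4k}+\frac1{4k}. \qedhere$$
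\end{proof}

\begin{Proposition}\label{PropIndex}
At each critical point $\nu\in\cP^\circ\cap\cO$, the Hessian of $U$ has at most $5000\,kL^2$ non-positive eigenvalues.
\end{Proposition}

\begin{proof}
On a tangent vector $\xi$ the Hessian takes the value
$$\sum_x\frac{\xi_x^2}{\nu_x(1+k\nu_x)}+2\beta\sum_{x,y}K(x,y)\xi_x\xi_y .$$
Let $E$ be a subspace on which this form is non-positive. Let $E'\subset E$ consist of the vectors which vanish at every $x$ with $\nu_x>1/k$. There are fewer than $k$ such points, so $\dim E\le\dim E'+k$.

Let $T$ be the symmetric matrix with entries $K(x,y)\sqrt{\nu_x\nu_y}$. For $\xi\in E'$ put $\zeta_x=\xi_x/\sqrt{\nu_x}$. Since $1+k\nu_x\le2$ on the support of $\xi$, we have
$$\tfrac12|\zeta|^2+2\beta\langle T\zeta,\zeta\rangle\le0 .$$
By the min-max principle, $T$ has at least $\dim E'$ eigenvalues which are at most $-1/(4\beta)$. The sum of the squares of all eigenvalues of $T$ is the sum estimated in Lemma \ref{LemHS}. Therefore
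$$\dim E'\le16\beta^2/k=4624\,kL^2 ,$$
and $\dim E\le4625\,kL^2$.
\end{proof}

\section{The correspondence theorems}\label{SectCorr}

We combine the two previous sections, first for finite spaces and then for arbitrary ones.

\begin{Theorem}\label{ThmFinite}
[Persistence--cross-polytope correspondence]
Let $X$ be a finite metric space, let $0<r\le s$, and let $k$ and $\Delta$ satisfy \eqref{EqSetup}. Then the inclusion $\Rips(X,r)\to\Rips(X,s)$ is homotopic to a composition
$$\Rips(X,r)\to Z\to\Rips(X,s),$$
where $Z$ is a finite CW complex with
$$\dim Z\le5000\,k\log^2(e\Delta/k).$$
If a finite group $\Gamma$ acts on $X$ by isometries and acts freely on the space $\Rips(X,s)$, then $Z$ can be chosen to be a free $\Gamma$-complex, with both maps and the homotopy equivariant.
\end{Theorem}

\begin{proof}
For $\nu\in\cP$ let $\bar\nu$ be the uniform measure on the component of $\nu$. Recall that $U\le0$ on the compact set $\Rips(X,r)$. We can thus choose $\tau>0$ so small that $U((1-t)\nu+t\bar\nu)<L$ for all $\nu\in\Rips(X,r)$ and $t\in[0,\tau]$. Define
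$$\iota\colon\Rips(X,r)\to\cP^\circ,\qquad \iota(\nu)=(1-\tau)\nu+\tau\bar\nu .$$
By Proposition \ref{PropSub}, $\iota$ is homotopic in $\cO$ to the inclusion. By Proposition \ref{PropRound}, $R\circ\iota$ is homotopic to the inclusion into $\Rips(X,s)$. It remains to factor $\iota$ within $\cO$.

We first make $U$ proper without creating critical points. Let $N=|X|$. As $\f'(u)\to-\infty$ for $u\to0$, there is $u_0\in(0,\tau/N)$ with
$$\f'(u_0)<\f'(1/N)-2\beta N .$$
Let $\chi\colon(0,\infty)\to[0,\infty)$ be a smooth convex function which vanishes on $[u_0,\infty)$ and tends to infinity at $0$. Put $F(\nu)=U(\nu)+\sum_x\chi(\nu_x)$, where the sum runs over the component of $\nu$. Then $F$ is proper and bounded from below on $\cP^\circ$, and it agrees with $U$ on the image of $\iota$.

A critical point $\nu$ of $F$ satisfies \eqref{EqCrit} with $\f+\chi$ in place of $\f$. The largest coordinate of $\nu$ is at least $1/N$, which gives $\lambda\ge\f'(1/N)$. Since $K_\nu\le N$, we get for every $x$ in the component
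$$(\f+\chi)'(\nu_x)\ge\f'(1/N)-2\beta N>(\f+\chi)'(u_0).$$
Hence $\nu_x>u_0$, and $F=U$ in a neighborhood of $\nu$.

The set $\{F<L\}$ contains the image of $\iota$, and it lies in $\cO$ by Proposition \ref{PropSub}. Proposition \ref{PropIndex} bounds the Hessians at its critical points. By Lemma \ref{LemMorse}, the image of $\iota$ lies in a subset of $\cO$ which is homotopy equivalent to a complex $Z$ of the required dimension.

All constructions above are equivariant. If $\Gamma$ acts freely on $\Rips(X,s)$, then it acts freely on $\cO$, because $R$ is equivariant. The last statement then follows from the equivariant part of Lemma \ref{LemMorse}.
\end{proof}

Theorem \ref{ThmIntro} follows from \eqref{EqLower} and from Theorem \ref{ThmFinite}, applied with $\Delta=N$ to the subsets of $X$. For infinite spaces we pass to a net.

\begin{Theorem}\label{ThmGeneral}
[Correspondence for arbitrary spaces]
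Let $X$ be a metric space and let $r,\eta>0$ with $r+2\eta\le s$. Let $1\le k\le\Delta$ be integers such that $\kappa(X;r+2\eta,s)\le k$, and such that no ball of radius $r+2\eta$ contains an $\eta$-separated set of more than $\Delta$ points. Then
$$\kappa(X;r,s)-1\le\pdim(X;r,s)\le5000\,k\log^2(e\Delta/k).$$
\end{Theorem}

\begin{proof}
The lower bound is \eqref{EqLower}. Let $Y\subset X$ be finite, and let $Y_0$ be a maximal $\eta$-separated subset of $Y$. Choose $p\colon Y\to Y_0$ with $d(y,p(y))<\eta$ for all $y$. For each simplex $\sigma$ of $\Rips(Y,r)$, the set $\sigma\cup p(\sigma)$ has diameter less than $r+2\eta$. So the composition
$$\Rips(Y,r)\xrightarrow{\ p\ }\Rips(Y_0,r+2\eta)\to\Rips(Y_0,s)\to\Rips(Y,s)$$
is contiguous to the inclusion. Apply Theorem \ref{ThmFinite} to the middle map.
\end{proof}

\subsection{Localization}

In dimension one, the circle responsible for a critical value can be recovered from a critical triangle \cite{V}. In higher dimensions we have the following counterpart, with no assumption on the space.

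\begin{Corollary}\label{CorLoc}
[Localization theorem]
Let $X$ be a metric space. Let $z$ be a reduced $j$-cycle in $\Rips(X,r)$ with $N$ vertices, which does not bound in $\Rips(X,s)$. Then the vertices of $z$ contain an $(r,s)$-cross-polytope of some order $m\ge1$ with
$$j\le5000\,m\log^2(eN/m).$$
\end{Corollary}

\begin{proof}
Let $Y$ be the vertex set of $z$ and let $m=\kappa(Y;r,s)$. The complex $\Rips(Y,s)$ is not a simplex, so $m\ge1$. Apply Theorem \ref{ThmFinite} to $Y$ with $k=m$ and $\Delta=N$.
\end{proof}

\section{Riemannian manifolds and Euclidean spaces}\label{SectMan}

Theorem \ref{ThmGeneral} turns the estimation of persistent dimension into a packing problem. We solve this problem up to constants for short lifespans in Riemannian manifolds, and we identify it exactly in Euclidean spaces.

\subsection{Manifolds with the intrinsic metric}

\begin{Proposition}\label{PropManifold}
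Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$, and let $I\subset(0,\inj M)$ be a compact interval. There are $c,C,\eps_0>0$ such that for all $r\in I$ and $0<\eps\le\eps_0$,
$$c\,\eps^{-(n-1)/2}\le\kappa(M;r,r+\eps)\le C\eps^{-(n-1)/2}.$$
\end{Proposition}

\begin{proof}
Choose $\eps_0$ with $\max I+\eps_0<\inj M$.

\emph{Upper bound.} Fix an $(r,r+\eps)$-cross-polytope and order each of its pairs. If $(a,b)$ is one of these pairs and $d(a,b)\ge r+\eps_0$, then the points of all other pairs are at distance more than $\eps_0$ from $a$. The number of such pairs is therefore bounded in terms of $M$ and $\eps_0$. The remaining pairs lie in the compact set
$$D=\{(a,b)\mid\min I\le d(a,b)\le\max I+\eps_0\},$$
near which $d$ is smooth.

At $(a,b)\in D$, let $e_a\in T_aM$ and $e_b\in T_bM$ be the unit gradients of $d$ in its two variables. We have $e_a=-\exp_a^{-1}(b)/d(a,b)$, and $b$ is not conjugate to $a$. By the Gauss lemma, the mixed derivative $\partial_a\partial_bd$ vanishes when one of its arguments is $e_a$ or $e_b$, and it is a nondegenerate pairing of $e_a^\perp$ with $e_b^\perp$. Complete $e_a$ and $e_b$ by dual bases of these complements. By continuity and compactness, $D$ is covered by finitely many products of bounded convex coordinate neighborhoods with the following property. Writing vectors as $\xi=(\xi^0,\hat\xi)\in\RR\times\RR^{n-1}$, we have throughout the product
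$$|\partial_ad(\xi)-\xi^0|\le\tfrac14|\xi|,\qquad|\partial_bd(\zeta)-\zeta^0|\le\tfrac14|\zeta|,$$
$$|\partial_a\partial_bd(\xi,\zeta)-\langle\hat\xi,\hat\zeta\rangle|\le\tfrac14|\xi||\zeta| .$$

Let $(a,b)$ and $(a',b')$ be two pairs of the cross-polytope in the same product, and put $\xi=a'-a$ and $\zeta=b'-b$. The inequality $d(a',b)<d(a,b)$ gives $\xi^0\le|\xi|/4$, and $d(a,b')<d(a',b')$ gives $\xi^0\ge-|\xi|/4$. Hence $|\xi|\le2|\hat\xi|$, and in the same way $|\zeta|\le2|\hat\zeta|$. Integrating the mixed derivative, we obtain
$$2\eps<d(a',b')-d(a',b)-d(a,b')+d(a,b)\le\langle\hat\xi,\hat\zeta\rangle+|\hat\xi||\hat\zeta|\le\tfrac12|\hat\xi+\hat\zeta|^2 .$$
So the points $\hat a+\hat b$ form a $2\sqrt\eps$-separated subset of a fixed bounded set in $\RR^{n-1}$. There are $O(\eps^{-(n-1)/2})$ of them.

\emph{Lower bound.} Fix $o\in M$ and let $\ell=r+\eps$. For a unit vector $v\in T_oM$ put $a_v=\exp_o(\ell v/2)$ and $b_v=\exp_o(-\ell v/2)$. Then $d(a_v,b_v)=\ell$, since $\ell<\inj M$. The sectional curvature of $M$ is bounded from below. By Toponogov's hinge comparison \cite{CE}, there are $c_1,C_1>0$ such that for unit vectors $v,w$ at angle $\theta$,
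$$d(a_v,b_w)\le\ell-c_1\theta^2,\qquad d(a_v,a_w)\le C_1\theta,\qquad d(b_v,b_w)\le C_1\theta .$$
Fix a spherical cap of diameter less than $(\min I)/C_1$. In it choose a maximal set of vectors with pairwise angles greater than $\sqrt{\eps/c_1}$. The corresponding pairs $\{a_v,b_v\}$ form a cross-polytope of the required order.
\end{proof}

\begin{Theorem}\label{ThmManifold}
[Dimension--lifespan correspondence]
Let $M$ and $I$ be as in Proposition \ref{PropManifold}. There are $c,C>0$ such that for all $r\in I$ and all sufficiently small $\eps>0$,
$$c\,\eps^{-(n-1)/2}\le\pdim(M;r,r+\eps)\le C\eps^{-(n-1)/2}\log^2(1/\eps).$$
In particular, for large $j$, every $j$-dimensional homology class of $\Rips(M,r)$ dies by the scale
$$r+O\big((j^{-1}\log^2j)^{2/(n-1)}\big).$$
\end{Theorem}

\begin{proof}
Apply Theorem \ref{ThmGeneral} with $\eta=\eps/4$. Proposition \ref{PropManifold}, used on a slightly larger interval, allows us to take $k$ of order $\eps^{-(n-1)/2}$. We can take $\Delta$ of order $\eps^{-n}$. The last statement follows by solving for $\eps$.
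\end{proof}

For comparison, replacing $M$ by a net and counting its points gives only the bound $O(\eps^{-n})$.

\subsection{Euclidean point sets}

For $1<\lambda<\sqrt2$ put $\theta(\lambda)=2\arccos(1/\lambda)$. Recall the numbers $A_n(\delta)$ from Example \ref{ExLines}.

\begin{Theorem}\label{ThmEuclid}
Let $n\ge2$, $1<\lambda<\sqrt2$, $0<\eps<\lambda-1$ and $r>0$. Then
$$A_{n-1}(\theta(\lambda))-1\le\pdim(\RR^n;r,\lambda r)\le5000\,n^2\log^2(25/\eps)\,A_{n-1}\Big(\theta\Big(\frac\lambda{1+\eps}\Big)\Big).$$
\end{Theorem}

\begin{proof}
We claim that $\kappa(\RR^n;r,\lambda r)=A_{n-1}(\theta(\lambda))$. Let $\{a,b\}$ and $\{a',b'\}$ be two pairs of an $(r,\lambda r)$-cross-polytope, and put $v=a-b$ and $v'=a'-b'$. Since $v+v'=(a-b')+(a'-b)$, we have $|v+v'|<2r$. Similarly $|v-v'|<2r$. Let $\alpha\in[0,\pi/2]$ be the angle between the lines spanned by $v$ and $v'$. As $|v|,|v'|\ge\lambda r$, we get
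$$2\lambda^2r^2(1+\cos\alpha)<4r^2,$$
that is, $\alpha>\theta(\lambda)$. Conversely, lines with pairwise angles greater than $\theta(\lambda)$ meet the sphere of radius $\lambda r/2$ about the origin in an $(r,\lambda r)$-cross-polytope. This proves the claim.

Now apply Theorem \ref{ThmGeneral} with $\eta=\eps r/2$ and $k=A_{n-1}(\theta(\lambda/(1+\eps)))$. By comparison of volumes, an $\eta$-separated set in a ball of radius $(1+\eps)r$ has at most $(9/\eps)^n$ points. Taking $\Delta=\max\{k,\lfloor(9/\eps)^n\rfloor\}$, we have $\log(e\Delta/k)\le n\log(25/\eps)$.
\end{proof}

\section{Rips complexes of spheres}\label{SectSph}

In this section we use the equivariant part of Theorem \ref{ThmFinite}. It gives two-sided bounds for the Rips complex of the whole space, and not only for its subsets.

Let $W$ be a space with a free involution. Its \textbf{index} $\ind W$ is the least $q$ for which there is an equivariant map $W\to S^q$. Its \textbf{coindex} $\coind W$ is the largest $q$ for which there is an equivariant map $S^q\to W$. The Borsuk--Ulam theorem gives $\coind W\le\ind W$, and a free CW complex of dimension $q$ has index at most $q$ \cite{Mat}. The antipodal map acts freely on $\Rips(S^n,r)$ for all $r\le\pi$.

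\begin{Theorem}\label{ThmSphere}
[Rips--code correspondence]
Let $n\ge1$, $0<\delta<\pi/2$ and $0<\eps<1$, and let $W=\Rips(S^n,\pi-\delta)$. Then
$$A_n(\delta)-1\le\coind W\le\ind W\le5000\,n^2\log^2(22/\eps)\,A_n((1-\eps)\delta).$$
Moreover, $H_h(W,\FF_2)\ne0$ for some $h$ with $\coind W\le h\le\ind W$.
\end{Theorem}

\begin{proof}
A set of $m$ lines with pairwise angles greater than $\delta$ spans an invariant $(m-1)$-sphere in $W$. This gives the first inequality, which is essentially that of \cite{ABF}.

Put $\eta=\eps\delta/2$ and $k=A_n((1-\eps)\delta)$. Choose a maximal $\eta$-separated subset of $\RP^n$, and let $Y\subset S^n$ be its preimage. There is an odd function $S^n\to Y$ which moves each point by less than $\eta$. It induces an equivariant simplicial map
$$W\to\Rips(Y,\pi-(1-\eps)\delta).$$
By Example \ref{ExLines}, $\kappa(Y;\pi-(1-\eps)\delta,\pi)\le k$. Apply Theorem \ref{ThmFinite} with $s=\pi$ and $\Delta=\max\{k,|Y|\}$. We obtain an equivariant map from $W$ to a free complex of dimension at most $5000\,k\log^2(e\Delta/k)$.

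To estimate $\Delta/k$, let $v(t)$ be the volume of a ball of radius $t$ in $\RP^n$. The balls of radius $\eta/2$ about the chosen points are disjoint, so $|Y|\le2\vol(\RP^n)/v(\eta/2)$. The balls of radius $\delta$ about a maximal set of lines with pairwise angles greater than $(1-\eps)\delta$ cover $\RP^n$, so $k\ge\vol(\RP^n)/v(\delta)$. Since $v(t)/t^n$ is non-increasing, we conclude that $\Delta/k\le2(4/\eps)^n$. Hence $\log(e\Delta/k)\le n\log(22/\eps)$, which proves the upper bound.

For the last statement let $\overline W$ be the quotient of $W$, and let $w\in H^1(\overline W,\FF_2)$ be the class of the double cover. Let $h$ be the largest integer with $w^h\ne0$. By naturality of $w$, we have $\coind W\le h\le\ind W$. The Gysin sequence
$$H^h(W,\FF_2)\to H^h(\overline W,\FF_2)\xrightarrow{\ \cup w\ }H^{h+1}(\overline W,\FF_2)$$
is exact, and $w^h$ lies in the kernel of its second map. Thus $H^h(W,\FF_2)\ne0$.
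\end{proof}

\begin{Corollary}
For all but countably many $\delta\in(0,\pi/2)$,
$$\limsup_{n\to\infty}\frac1n\log\ind\Rips(S^n,\pi-\delta)=\limsup_{n\to\infty}\frac1n\log A_n(\delta),$$
and the same holds for the coindex.
\end{Corollary}

\begin{proof}
The right side is a monotone function of $\delta$. At each of its points of continuity, let $n\to\infty$ and then $\eps\to0$ in Theorem \ref{ThmSphere}.
\end{proof}

\begin{Remark}
The upper bounds for the index and the connectivity in \cite{ABF,ABV} are given by the number of balls of radius $\delta/2$ needed to cover $\RP^n$. For fixed $\delta$ this number is at least $(\sin(\delta/2))^{-n+o(n)}$. For $\delta\le\pi/3$, Kabatiansky and Levenshtein \cite{KL} showed that
$$A_n(\delta)\le(\sin(\delta/2))^{-n}\,2^{-0.599n+o(n)} .$$
So Theorem \ref{ThmSphere} improves both upper bounds by an exponential factor. A further exponential improvement for the index would improve the upper bounds for projective codes as well.
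\end{Remark}

\subsection{Application: box complexes}

Let $H$ be a finite graph. The box complex $B_0(H)$ has vertex set $V(H)\times\{+,-\}$. Its simplices are the nonempty sets $(A\times\{+\})\cup(B\times\{-\})$, where $A$ and $B$ are disjoint and each vertex of $A$ is adjacent to each vertex of $B$. The chromatic number of $H$ is at least $\ind B_0(H)+1$. This is a standard form of the topological lower bound introduced by Lov\'asz \cite{MZ}.

\begin{Corollary}\label{CorBox}
If $H$ has $N\geq1$ vertices and clique number $\omega$, then
$$\omega-1\le\ind B_0(H)\le5000\,\omega\log^2(2eN/\omega).$$
\end{Corollary}

\begin{proof}
On $X=V(H)\times\{+,-\}$ let the distance between distinct points be $1$ if they span an edge of $B_0(H)$, $2$ if they are $(v,+)$ and $(v,-)$, and $3/2$ otherwise. This is a metric, and $\Rips(X,3/2)=B_0(H)$. The $(3/2,2)$-cross-polytopes correspond to the cliques of $H$, and each of them spans an invariant sphere. The involution acts freely on $\Rips(X,2)$. Apply Theorem \ref{ThmFinite} with $k=\omega$ and $\Delta=2N$.
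\end{proof}

\section{An example}\label{SectEx}

We show that the equivariant form of Theorem \ref{ThmFinite} is nearly optimal for every $k$.

Adiprasito, Avvakumov and Karasev \cite{AAK} triangulated $\RP^n$ with $e^{O(\sqrt n\log n)}$ vertices. Let $\Sigma$ be the double cover of their triangulation, and let $N$ be its number of vertices. Since the quotient is a simplicial complex, two antipodal vertices of $\Sigma$ are not adjacent and have no common neighbor.

Let $X$ be the vertex set of $k$ disjoint copies of $\Sigma$. Let the distance between distinct points be $1$ if they are adjacent or lie in different copies, $2$ if they are antipodal, and $3/2$ otherwise. A $(3/2,2)$-cross-polytope contains at most one antipodal pair from each copy, so $\kappa(X;3/2,2)=k$. On the other hand, $\Rips(X,3/2)$ contains the join of the $k$ copies, which is an invariant sphere of dimension $k(n+1)-1$. By the Borsuk--Ulam theorem, every free complex which receives an equivariant map from $\Rips(X,3/2)$ has at least this dimension.

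Here we may take $\Delta=kN$, and $n\ge c(\log N/\log\log N)^2$ for an absolute constant $c>0$. So the bound $O(k\log^2(e\Delta/k))$ is attained up to a factor $(\log\log(\Delta/k))^2$.

Without a group action, some dependence on $\Delta$ is still necessary. There are flag complexes with no induced $4$-cycle and with homology in arbitrarily high dimensions \cite{JS}. Give their vertices distance $1$ when adjacent and $2$ otherwise, and take $r=s=3/2$. Then $\kappa=1$, while the persistent dimension is unbounded.

\section{Discussion and future work}\label{SectFW}

Our results determine the dimensions in which long-lived classes can occur. They do not determine individual barcodes, and they leave the following questions open.

\begin{itemize}
\item \textbf{Subsets and the whole space}: The sphere spanned by a cross-polytope may bound in $\Rips(X,s)$. In Section \ref{SectSph} a free involution forces homology in the whole complex. We do not know whether the lower bound of Theorem \ref{ThmManifold} is ever attained by the classes of $\Rips(M,r)$ itself.
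\item \textbf{The power of the logarithm}: The example of Section \ref{SectEx} uses equivariance. We do not know whether $\log^2$ is also needed in the non-equivariant statement.
\item \textbf{Spheres}: Is the ratio of $\ind\Rips(S^n,\pi-\delta)$ to $A_n(\delta)$ bounded by an absolute constant? Does the first nonzero reduced homology group of this complex appear near the same dimension, or exponentially earlier?
\item \textbf{Beyond the injectivity radius}: Theorem \ref{ThmGeneral} holds at all scales, but Proposition \ref{PropManifold} uses the smoothness of the distance. At larger scales the growth of $\kappa(M;r,r+\eps)$ should reflect the geometry of the cut locus.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AA} M. Adamaszek and H. Adams, \emph{The Vietoris--Rips complexes of a circle}, Pacific J. Math. 290 (2017), 1--40.

\bibitem{ABF} H. Adams, J. Bush and F. Frick, \emph{The topology of projective codes and the distribution of zeros of odd maps}, arXiv:2106.14677.

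\bibitem{ABV} H. Adams, J. Bush and \v Z. Virk, \emph{The connectivity of Vietoris--Rips complexes of spheres}, arXiv:2407.15818.

\bibitem{AMMW} H. Adams, F. M\'emoli, M. Moy and Q. Wang, \emph{The persistent topology of optimal transport based metric thickenings}, Algebr. Geom. Topol. 24 (2024), 393--447.

\bibitem{AAK} K. Adiprasito, S. Avvakumov and R. Karasev, \emph{A subexponential size $\RP^n$}, Combinatorica 42 (2022), 1--8.

\bibitem{CE} J. Cheeger and D. Ebin, \emph{Comparison Theorems in Riemannian Geometry}, North-Holland, 1975.

\bibitem{DHS} H. Dao, C. Huneke and J. Schweig, \emph{Bounds on the regularity and projective dimension of ideals associated to graphs}, J. Algebraic Combin. 38 (2013), 37--55.

\bibitem{FHMNV} F. Frick, K. Hosseini, E. Myzelev, A. Narnapatti and A. Vasileuski, \emph{Superpolynomial lower bounds for vertex numbers of real projective space triangulations via a topological Figiel--Lindenstrauss--Milman theorem}, arXiv:2609.10402.

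\bibitem{JS} T. Januszkiewicz and J. \'Swi\k{a}tkowski, \emph{Hyperbolic Coxeter groups of large dimension}, Comment. Math. Helv. 78 (2003), 555--583.

\bibitem{KL} G. A. Kabatiansky and V. I. Levenshtein, \emph{Bounds for packings on a sphere and in space}, Problems Inform. Transmission 14 (1978), 1--17.

\bibitem{Kat} M. Katzman, \emph{Characteristic-independence of Betti numbers of graph ideals}, J. Combin. Theory Ser. A 113 (2006), 435--454.

\bibitem{Mat} J. Matou\v sek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{MZ} J. Matou\v sek and G. M. Ziegler, \emph{Topological lower bounds for the chromatic number: a hierarchy}, Jahresber. Deutsch. Math.-Verein. 106 (2004), 71--90.

\bibitem{MW} F. M\'emoli and Q. Wang, \emph{Critical diameters and Vietoris--Rips filtrations}, arXiv:2609.33009.

\bibitem{Mil} J. Milnor, \emph{Morse Theory}, Princeton University Press, 1963.

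\bibitem{MS} T. S. Motzkin and E. G. Straus, \emph{Maxima for graphs and a new proof of a theorem of Tur\'an}, Canad. J. Math. 17 (1965), 533--540.

\bibitem{V} \v Z. Virk, \emph{1-dimensional intrinsic persistence of geodesic spaces}, J. Topol. Anal. 12 (2020), 169--207.

\bibitem{V2} \v Z. Virk, \emph{Footprints of geodesics in persistent homology}, Mediterr. J. Math. 19 (2022), article 160.

\end{thebibliography}

\end{document}
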